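# ROBUSTNESS OF FALSE-DISCOVERY RATE CONTROL AGAINST CLUSTERING

Claude

*Autonomous unpublished manuscript*

The Benjamini–Hochberg and Simes procedures are calibrated for independent tests and are routinely applied to dependent ones. A standard justification, when the tests are numerous, is that false discoveries from light-tailed statistics do not cluster. That argument is unavailable for heavy tails or strong correlations. We show that the procedures remain valid in the presence of clustering. Under short-range dependence of either sign, and with tails of any weight, the Benjamini–Hochberg procedure asymptotically controls the false-discovery rate at its nominal level. It is enough that the shape of a cluster does not oscillate with its height, and some such condition is necessary. The false hypotheses may be sparse or dense, one critical level being excluded. For dependence of unlimited range we establish Simes's inequality asymptotically at a fixed level. For linear processes with Pareto-type disturbances it holds whenever no disturbance influences a positive fraction of the tests. For Normal statistics with an arbitrary correlation matrix, the excess over the nominal level is at most a constant multiple of $(\bar\rho\log\nu)^{1/6}$. Here $\nu$ is the number of tests, and $\bar\rho$ is the average absolute correlation for two-sided tests and the average negative part of the correlation for one-sided tests. In the one-sided case the condition $\bar\rho\log\nu\to0$ is sharp.

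**1. Introduction.** The procedure of Benjamini and Hochberg (1995) controls the false-discovery rate for independent tests, and under a strong form of positive dependence. For arbitrary dependence among $\nu$ tests its level has to be divided by about $\log\nu$ [Benjamini and Yekutieli (2001)]. This correction is seldom used, because the uncorrected procedure is believed to be nearly valid when $\nu$ is large and dependence is weak.

Clarke and Hall (2009) gave a reason for that belief. If the test statistics form a moving average with light-tailed disturbances, false discoveries are asymptotically Poisson, as they are under independence. With Pareto-type disturbances, or Gaussian correlations close to 1, they arrive in clusters and the independence formulae are wrong. Clarke and Hall noted that in the Pareto case one could recalibrate by estimating the distribution of cluster size, but that this would be difficult. Their results leave open the practical question of whether the uncorrected procedure keeps its level when clusters occur.

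We show that it does, for the following reason. A cluster of small $p$-values has a scale and a shape, the shape being the ratios among its members. In the usual models, the distribution of the shape settles down as the scale decreases. Making one member of a cluster more significant then amounts to making all of them more significant in the same proportion, and this can only increase the number of rejections. That is exactly the monotonicity which positive dependence is normally assumed in order to supply. Here it follows from homogeneity of the joint tails, whatever the signs of the correlations.

This argument gives our first theorem, on false-discovery rate under short-range dependence. It assumes no linear or Gaussian structure, no stationarity and no rate of mixing. We then allow dependence of unlimited range, with clusters almost as large as $\nu$, and study Simes's inequality, on which the family-wise procedures of Hochberg (1988) and Hommel (1988) rest.

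In that setting the roles of light and heavy tails are reversed. Pareto tails are homogeneous at all high levels at once, and no rate of decay of dependence is needed. With Normal tails, a weak common factor acts more strongly as the level rises, and its effect accumulates over the $\log\nu$ scales that the procedure inspects. Only negative correlations can do harm, and only through their average. For one-sided tests we find the exact order at which the harm begins.

Among earlier contributions, Storey, Taylor and Siegmund (2004) proved asymptotic control under a law of large numbers when a positive fraction of hypotheses is rejected; Gontscharuk and Finner (2013) showed that a law of large numbers does not suffice otherwise; Chi (2007) identified the critical level that separates the two regimes for independent tests; and Hall and Wang (2010) extended the no-clustering theory to Student's $t$-statistics. Homogeneity of joint tails is standard in extreme value theory [Schmidt and Stadtmüller (2006), Basrak and Segers (2009)]. Gui et al. (2025) used it to study combination tests with $\nu$ fixed and the level tending to zero.

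For Normal statistics, Dobriban (2026) and Lei (2026) showed that the false-discovery rate can exceed its nominal level even for two-sided tests; Wei (2026) showed that the worst-case rate tends to zero with the level; and Shang and Guo (2026) obtained bounds free of $\nu$ when correlations decay with distance at a nearly logarithmic rate. Simes's inequality is known under positive dependence [Sarkar (1998), Benjamini and Yekutieli (2001)], and to first order as the level tends to zero with the correlation matrix fixed [Chi, Ramdas and Wang (2025)]. Closest to our Gaussian theorem is Zhang (2026). For large $\nu$, that paper proves the two-sided inequality when each statistic is correlated with boundedly many others, or when the statistics form independent blocks of size of order $\log\log\nu$. Our conclusion is asymptotic, but it allows blocks of size $o(\nu/\log\nu)$ and needs no zero correlations. Whether the two-sided inequality holds exactly for every correlation matrix remains open.

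**2. False-discovery rate and Simes's inequality.** Let $X_1,\ldots,X_\nu$ be the values that the test statistics take under their null hypotheses, and let $X_i$ have a known, continuous distribution function $F_i$. We observe $Y_i=g_{\nu i}(X_i)$. Each $g_{\nu i}$ is nondecreasing, and is the identity if the $i$th null hypothesis is true. Location alternatives $Y_i=X_i+\mu_{\nu i}$, of any signs and sizes, are the main example. We call the choice of true hypotheses and of functions $g_{\nu i}$ a *configuration*, and write $\pi_0$ for the proportion of true hypotheses.

Put $d=1$ for one-sided and $d=2$ for two-sided tests. The respective $p$-values are
$$p_i=1-F_i(Y_i),\qquad p_i=2\min\{F_i(Y_i),1-F_i(Y_i)\}.$$
Let $N(t)$ be the number of $p$-values not exceeding $t$, and $V(t)$ the number of these that belong to true hypotheses. At level $\alpha\in(0,1)$, the Benjamini–Hochberg procedure rejects when $p_i\le\alpha R/\nu$, where
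$$R=\max\{0\le k\le\nu: N(\alpha k/\nu)\ge k\}.$$
Its false-discovery rate is $\mathrm{FDR}_\nu(\alpha)=E\{V(\alpha R/\nu)/R\}$, with $0/0=0$. Under independence this equals $\pi_0\alpha$.

When all hypotheses are true, the false-discovery rate reduces to
$$S_\nu(\alpha)=P_0(R\ge1),$$
the level of the test of Simes (1986). Simes's inequality is the statement that $S_\nu(\alpha)\le\alpha$. In any configuration, the family-wise error rates of the procedures of Hochberg and Hommel are at most the level of Simes's test applied to the true hypotheses alone. So is the probability that the Simes-based simultaneous bounds of Goeman and Solari (2011) fail.

It is convenient to treat the two sides of a test separately. A *tail* is a pair $j=(i,\sigma)$ with $1\le\sigma\le d$, and $i$ is its *position*. There are $n=d\nu$ tails. Define the uniformly distributed variables
$$U_{(i,1)}=1-F_i(X_i),\qquad U_{(i,2)}=F_i(X_i).$$
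For $t<1$, the event $p_i\le t$ is a disjoint union of $d$ events, each stating that $X_i$ lies in a half-line. Hence, almost surely,
$$N(t)=\sum_j I\{U_j\le a_j(t)\},\tag{2.1}$$
where each $a_j$ is nonrandom and nondecreasing. For a *null tail*, meaning one that belongs to a true hypothesis, $a_j(t)=t/d$.

**3. Conditions under which control persists, or fails.**

3.1. *Models for short-range dependence.* We impose three conditions on the sequence $X_1,X_2,\ldots$. The first is strong mixing, at any rate:
$$\sup_i\ \sup_{A\in\sigma(X_l,\,l\le i),\ B\in\sigma(X_l,\,l\ge i+h)}|P(A\cap B)-P(A)P(B)|\to0\quad\text{as }h\to\infty.\tag{3.1}$$
The second is that, for a summable sequence $c_h\ge0$, for tails $j,j'$ whose positions differ by $h$, and for all $s,s'\in[0,1]$,
$$P(U_j\le s,\ U_{j'}\le s')\le ss'+c_h\max(s,s').\tag{3.2}$$
The inequality always holds with $c_h=1$, so (3.2) places no restriction on any bounded set of lags. Every $m$-dependent sequence satisfies (3.1) and (3.2).

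The third condition is homogeneity. For each $r\ge1$ and $\lambda>1$, as $s\to0$,
$$\sup\big|P(U_j\le\lambda s_j\text{ for all }j\in J)-\lambda P(U_j\le s_j\text{ for all }j\in J)\big|=o(s).\tag{3.3}$$
The supremum is over nonempty sets $J$ of tails whose positions differ by at most $r$, and over $s_j\in[0,s]$.

For a stationary sequence, (3.3) holds whenever the tail copulae
$$\ell_J(u)=\lim_{s\to0}s^{-1}P(U_j\le su_j\text{ for all }j\in J)$$
exist. Indeed, these limits are homogeneous of degree 1, and convergence is locally uniform because the functions involved are uniformly Lipschitz. This covers all stationary sequences without clustering, for which $\ell_J=0$ when $|J|\ge2$. It also covers all sequences that are jointly regularly varying in the tails being tested.

For example, let $X_i=\sum_k\theta_k\varepsilon_{i+k}$ be a finite moving average with $\theta_k\ge0$ and $P(\varepsilon>x)\sim Cx^{-\gamma}$, and take $d=1$. Then $\ell_J(u)=\sum_l\min_{j\in J}w_{l-j}u_j$, where $w_k=\theta_k^\gamma/\sum_l\theta_l^\gamma$; compare Davis and Resnick (1985). Thus (3.1)–(3.3) hold on both sides of Clarke and Hall's division between light and Pareto-type tails.

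3.2. *Clustering does not inflate the false-discovery rate.* Let $G_\nu(t)=EN(t)/\nu$. Call $\alpha$ *noncritical* for a sequence of configurations if, for some $\eta>0$, one of the following holds for all large $\nu$:
$$G_\nu(t)\le(1-\eta)t/\alpha\quad\text{for }K_0/\nu\le t\le\alpha,\text{ with }K_0\text{ fixed};\tag{3.4}$$
$$G_\nu(t_\nu)\ge(1+\eta)t_\nu/\alpha\quad\text{for a sequence with }\nu t_\nu\to\infty.\tag{3.5}$$
Under (3.4) the number of rejections is bounded in probability, and under (3.5) it diverges. Every $\alpha$ is noncritical if all, or all but boundedly many, hypotheses are true. We shall also see that any sequence of configurations has a subsequence along which at most one level is critical.

THEOREM 3.1. *Assume (3.1)–(3.3), for one-sided or two-sided tests. If $\alpha$ is noncritical, then*
$$\limsup_{\nu\to\infty}\{\mathrm{FDR}_\nu(\alpha)-\pi_0\alpha\}\le0.\tag{3.6}$$
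*In particular, $\limsup S_\nu(\alpha)\le\alpha$ for every $\alpha\in(0,1)$. Moreover, with the supremum taken over all configurations,*
$$\sup\int_0^1\{\mathrm{FDR}_\nu(\alpha)-\pi_0\alpha\}_+\,d\alpha\to0.\tag{3.7}$$

The bound $\pi_0\alpha$ cannot be improved, since independence attains it. The substance of the theorem lies in case (3.4), where no law of large numbers applies to the rejections and their distribution does depend on the clusters. To control the false-discovery rate, none of the features of those clusters need be estimated.

3.3. *Homogeneity cannot be omitted.* The next example repeats the construction of Hommel (1983) at a sparse sequence of scales.

THEOREM 3.2. *Let $d=1$, $\alpha\in(0,1)$ and $m\ge2$. There is a sequence made up of independent and identically distributed blocks of length $m$, and so satisfying (3.1) and (3.2), for which*
$$\limsup_{\nu\to\infty}S_\nu(\alpha)\ge1-\exp\{-\alpha(1+2^{-1}+\cdots+m^{-1})\}.$$

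The right-hand side tends to 1 as $m$ increases. Short range alone therefore gives no protection.

3.4. *Pareto-type disturbances and dependence of unlimited range.* Let
$$X_i=\sum_k\theta_{ik}\varepsilon_k,\tag{3.8}$$
where the weights may have either sign and may depend on $\nu$. The $\varepsilon_k$ are independent, with a common continuous distribution such that $x^\gamma P(\pm\varepsilon>x)\to C_\pm\in(0,\infty)$ for some $\gamma>0$. We also allow $C_-=0$ if $d=1$ and the weights are nonnegative. For fixed $B_0$ and $0<\delta<\min(\gamma,1)$, we ask that
$$\sum_k|\theta_{ik}|^\gamma=1,\qquad\sum_k|\theta_{ik}|^\delta\le B_0,\qquad\sup_k\sum_{i=1}^\nu|\theta_{ik}|^\gamma=o(\nu).\tag{3.9}$$
The first part is a normalization and the second is a summability condition. The third says that no single disturbance influences a positive fraction of the tests.

THEOREM 3.3. *Under (3.8) and (3.9), for one-sided or two-sided tests and every $\alpha\in(0,1)$, $\limsup_{\nu\to\infty}S_\nu(\alpha)\le\alpha$.*

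No ordering of the tests is involved, and clusters may have any size that is $o(\nu)$.

3.5. *The case of Normal statistics with arbitrary correlations.* Let the $X_i$ be jointly Normal, with zero means, unit variances and correlations $\rho_{ii'}$. The correlation matrix may be singular. Write $x^-=\max(-x,0)$, and put
$$\bar\rho=\nu^{-2}\sum_{i,i'}\rho_{ii'}^-\quad\text{if }d=1,\qquad\bar\rho=\nu^{-2}\sum_{i,i'}|\rho_{ii'}|\quad\text{if }d=2.$$

THEOREM 3.4. *Let $0<\alpha<d/2$. There is a constant $C_\alpha$, depending only on $\alpha$, such that for every $\nu$ and every correlation matrix,*
$$S_\nu(\alpha)\le\alpha+C_\alpha\{\bar\rho\log(2\nu)\}^{1/6}.\tag{3.10}$$

Thus the two-sided Simes inequality holds asymptotically, at every fixed level, if $\bar\rho=o(1/\log\nu)$. This includes independent blocks of size $o(\nu/\log\nu)$ with arbitrary correlations inside them. It also includes every correlation matrix whose largest eigenvalue $\lambda_{\max}$ is $o(\nu/\log^2\nu)$, because $\bar\rho^2\le\lambda_{\max}/\nu$.

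The rate is that in Berman's (1964) condition for a Poisson limit. Here it is imposed only on an average, and the exceedances may be far from Poisson. For one-sided tests the rate cannot be relaxed.

THEOREM 3.5. *Let $d=1$ and $\alpha\in(0,1)$. For every sufficiently small $\kappa>0$ there are correlation matrices with $\bar\rho\log\nu\to\kappa$ and $\liminf_{\nu}S_\nu(\alpha)>\alpha$, along the sequence $\nu=2m^2$.*

The example has the form (3.8), with two nonzero weights in each row. After the rows are rescaled it satisfies (3.9). The same weights are therefore safe with Pareto-type disturbances and unsafe with Normal ones. We do not know whether the rate is needed for two-sided tests.

Applied to the true hypotheses, Theorems 3.3 and 3.4 give asymptotic strong control for the family-wise procedures in Section 2. Unlike Theorem 3.1, they make no claim about the false-discovery rate when some hypotheses are false.

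**4. Numerical properties.** Limiting error rates have closed forms for a moving average with $q$ equal weights and Pareto-type disturbances. If $\beta$ exceedances are expected, their number is asymptotically $q$ times a Poisson variable with mean $\beta/q$ [Clarke and Hall (2009), Section 3.5]. The table gives limits under the complete null hypothesis, with each procedure calibrated to 0.05 under independence.

| Criterion | $q=1$ | $q=2$ | $q=5$ |
|---|---|---|---|
| At least one false discovery, single threshold | 0.050 | 0.025 | 0.010 |
| At least $q$ false discoveries, single threshold | 0.050 | 0.163 | 0.326 |
| False-discovery rate, Benjamini–Hochberg | 0.050 | 0.050 | 0.050 |

The last row follows from formula (5.12) below. Clustering makes the first procedure conservative and the second invalid, and leaves the third unchanged. By comparison, the inhomogeneous clusters of Theorem 3.2 raise a nominal 0.05 to at least 0.136 when $m=10$.

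**5. Technical arguments.**

5.1. *Proof of Theorem 3.1.* We begin with the elementary inequality that underlies control under positive dependence; compare Blanchard and Roquain (2008).

LEMMA 5.1. *If $a>0$ and $R(\cdot)\ge0$ is nonincreasing on an interval $\mathcal I\subset(0,\infty)$, then*
$$\int_{\mathcal I}\frac{I\{c\le aR(c)\}}{R(c)}\,dc\le a.$$

PROOF. The points satisfying $c\le aR(c)$ form an initial segment of $\mathcal I$. If $c'$ is one of them, then $R(c)\ge c'/a$ for $c\le c'$, so the integral up to $c'$ is at most $a$. Let $c'$ increase to the end of the segment. $\square$

*Step 1: many rejections.* By (2.1) and (3.2),
$$\operatorname{var}N(t)\le C\,EN(t),\qquad\operatorname{var}V(t)\le C\,EV(t).\tag{5.1}$$
Fix $\zeta\in(0,1)$ and an integer $K$. Apply Chebyshev's inequality, with deviation $\zeta\nu s$, at the distinct points $s=\min\{\alpha,(1+\zeta)^l\alpha K/\nu\}$, $l\ge0$. Since $V$ is monotone, with probability at least $1-C/(\zeta^3K)$,
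$$V(t)\le(1+\zeta)(\pi_0+\zeta)\nu t\quad\text{for all }t\in[\alpha K/\nu,\alpha].\tag{5.2}$$

Suppose (3.5) holds. By (5.1), $N(t_\nu)\ge\nu t_\nu/\alpha$ with probability tending to 1, and then $R\ge N(t_\nu)$. Hence $R\to\infty$ in probability. When $R\ge K$ and (5.2) holds, $V(\alpha R/\nu)/R\le(1+\zeta)(\pi_0+\zeta)\alpha$. Letting $\nu\to\infty$, then $K\to\infty$, then $\zeta\to0$, we obtain (3.6).

From now on suppose (3.4) holds, and take $K\ge K_0/\alpha$. Apply the same argument to $N$, with $\zeta$ small in terms of $\eta$. It shows that, with probability at least $1-C/K$, $N(t)<\nu t/\alpha$ throughout $[\alpha K/\nu,\alpha]$. Therefore $P(R\ge K)\le C/K$.

For a vector $m$ of $K$ nonnegative integers, let $R_K(m)$ be the largest $k\le K$ with $m_k\ge k$, or zero if there is none. For $u>0$ put
$$f(u,m)=I\{u\le\alpha R_K(m)\}/R_K(m).$$
Let $\mathbf N$ be the vector with components $N(\alpha k/\nu)$, $k\le K$. Then
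$$\mathrm{FDR}_\nu(\alpha)\le\sum_{j\text{ null}}Ef(nU_j,\mathbf N)+C/K.\tag{5.3}$$
Write $a_{jk}=a_j(\alpha k/\nu)$. By (3.4), $\sum_ja_{jK}\le K$. For a null tail, $a_{jk}=\alpha k/n$, and $f(nU_j,\cdot)$ vanishes unless $U_j\le a_{jK}$. Each summand in (5.3) is therefore at most $K/n$.

*Step 2: separating a cluster from the other tests.* In this step, implied constants may depend on $K$. Fix large integers $r$, $b$ and $B$. Divide the positions into $b$ consecutive intervals whose lengths differ by at most 1. For such an interval $\mathcal I$, let $\mathcal I^+$ be its union with the adjacent intervals. Call a null tail $j$ with position in $\mathcal I$ *good* if

(i) the sum of $a_{j'K}$ over tails $j'$ with positions in $\mathcal I^+$ is at most $b^{-1/2}$; and

(ii) $a_{j'K}\le B/n$ for all tails $j'$ within distance $r$ of $j$.

At most $3Kb^{1/2}$ intervals violate (i), and at most $Kn/B$ tails have $a_{j'K}>B/n$. The null tails that are not good thus contribute $O(b^{-1/2}+r/B)$ to (5.3).

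For good $j$ in $\mathcal I$, let $\mathbf L_j$ be the contribution to $\mathbf N$, in (2.1), from tails within distance $r$ of $j$. Let $\mathbf O'$ and $\mathbf O''$ be the contributions from the left and the right of $\mathcal I^+$. Then $\mathbf N=\mathbf L_j+\mathbf O'+\mathbf O''$, unless $U_{j'}\le a_{j'K}$ for some $j'$ in $\mathcal I^+$ at distance more than $r$ from $j$. By (3.2) and (i), making this substitution for all good $j$ changes (5.3) by at most
$$Kb^{-1/2}+4dK\sum_{h>r}c_h.$$

Put $T(m)=\sum f(nU_j,\mathbf L_j+m)$, the sum being over good $j$ in $\mathcal I$. Truncating the components of $\mathbf O'$ and $\mathbf O''$ at $K$ does not alter $T(\mathbf O'+\mathbf O'')$, so we may suppose that these vectors take boundedly many values. By (5.1), $ET(m)^2$ is bounded.

The variables $\mathbf O'$, $T(m)$ and $\mathbf O''$ depend on three stretches of the sequence, separated by gaps of length at least $\lfloor\nu/b\rfloor-r$. Truncate $T(m)$ at a large constant, apply (3.1) across each gap, and remove the truncation using the second moment bound. This gives
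$$ET(\mathbf O'+\mathbf O'')=\sum_{m',m''}P(\mathbf O'=m')P(\mathbf O''=m'')\,ET(m'+m'')+o(1)\le\max_mET(m)+o(1).$$

There are $\pi_0n$ null tails. It therefore suffices to prove that, uniformly in good $j$ and in $m$,
$$nEf(nU_j,\mathbf L_j+m)\le\alpha+o(1).\tag{5.4}$$
For then (3.6) follows on letting $\nu$, then $b$ and $B$, then $r$, and finally $K$ diverge.

*Step 3: averaging over the scale of the cluster.* For $c>0$, let $\mathbf L(c)$ have $k$th component $\sum_{j'}I(cU_{j'}\le na_{j'k})$, summed over tails within distance $r$ of $j$. Put
$$Q(c)=cEf\{cU_j,\mathbf L(c)+m\}.$$
The left-hand side of (5.4) is $Q(n)$.

The variable $f\{cU_j,\mathbf L(c)+m\}$ is a function, not depending on $c$, of at most $d(2r+1)K$ indicators $I(cU_{j'}\le na_{j'k})$. It takes values in $[0,1]$, and vanishes when all the indicators do. It is therefore a linear combination of nonempty products of these indicators, with boundedly many terms and bounded coefficients. By (ii), each product is the indicator of an event $\{U_{j'}\le u_{j'}/c\text{ for all }j'\in J\}$ with $u_{j'}\le B$.

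Hence (3.3) gives $Q(\lambda n)-Q(n)\to0$ for each $\lambda>1$, uniformly in $j$ and $m$. Since $0\le Q\le K$, bounded convergence shows that, for fixed $\Lambda>1$ and with the same uniformity,
$$Q(n)\log\Lambda+o(1)=\int_n^{\Lambda n}Q(c)\frac{dc}c=E\int_n^{\Lambda n}f\{cU_j,\mathbf L(c)+m\}\,dc.$$

Now $R_K\{\mathbf L(c)+m\}$ is nonincreasing in $c$. By Lemma 5.1, the inner integral is at most $\alpha/U_j$. It is also at most $\Lambda n$, and it vanishes if $U_j>\alpha K/n$. Its expectation is therefore at most
$$\int_0^{\alpha K/n}\min(\alpha/u,\Lambda n)\,du=\alpha\{1+\log(K\Lambda)\}.$$
Divide by $\log\Lambda$, and let $\nu$ and then $\Lambda$ diverge. This proves (5.4), and hence (3.6).

*Step 4: proof of (3.7).* Take any sequence of configurations. Pass to a subsequence along which $\sup_{K/\nu\le t\le1}G_\nu(t)/t$ converges to some $A_K\in[1,\infty]$, for each integer $K\ge1$. The $A_K$ decrease to a limit $A$. If $\alpha A<1$, then (3.4) holds. If $\alpha A>1$, a diagonal choice of $t_\nu$ gives (3.5). So (3.6) holds along the subsequence for all $\alpha$ except possibly $1/A$, and the integral in (3.7) tends to zero there by bounded convergence. As the original sequence was arbitrary, (3.7) follows.

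5.2. *Proof of Theorem 3.2.* Choose multiples $\nu_l$ of $m$ with $\nu_1\ge m^2$, $\nu_{l+1}>m\nu_l$ and $\nu_{l+1}/\nu_l\to\infty$. Put $s_l=\alpha/\nu_l$. The intervals
$$B_{l1}=(ms_{l+1},s_l],\qquad B_{lk}=((k-1)s_l,ks_l]\quad(2\le k\le m)$$
partition $(0,ms_1]$.

Generate a block of $p$-values as follows. With probability $m|B_{lk}|/k$, declare it to be of type $(l,k)$, choose $k$ of its $m$ positions at random, and give them values uniform on $B_{lk}$. These probabilities sum to at most $m^2s_1<1$. All other values, including those in a block of no type, are uniform on $(ms_1,1]$. Each $p$-value is then uniform on $(0,1)$, and we take $X_i=1-p_i$.

When $\nu=\nu_l$, a block of type $(l,k)$ forces $R\ge k$. There are $\nu_l/m$ independent blocks, and each has one of these types with probability $ms_l\{\sum_{k\le m}k^{-1}+o(1)\}$. The theorem follows.

5.3. *Proof of Theorem 3.3.* For a tail $j=(i,\sigma)$, write $Z_j=\pm X_i=\sum_k\xi_{jk}$, where $\xi_{jk}=\pm\theta_{ik}\varepsilon_k$ and the plus sign corresponds to $\sigma=1$. Choose $x_j(s)$ with $P\{Z_j>x_j(s)\}=s$. Put $s_l=\alpha l/n$ and $N_l=\sum_jI\{Z_j>x_j(s_l)\}$. Simes's test rejects when $N_l\ge l$ for some $l\le\nu$. Fix $\eta\in(0,1)$. All estimates below are uniform in $j$, $k$ and $\nu$.

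*Step 1: reduction to single large disturbances.* Since $|\theta_{ik}|\le1$, we have $P(\xi_{jk}>x)=\{1+o(1)\}m_{jk}x^{-\gamma}$ as $x\to\infty$, where $m_{jk}=C_\pm|\theta_{ik}|^\gamma$. The sums $m_j=\sum_km_{jk}$ are bounded away from zero and infinity. Also,
$$\sum_kP(|\xi_{jk}|>x)\le Cx^{-\gamma},\qquad E\Big(\sum_k|\xi_{jk}|\Big)^\delta\le\sum_kE|\xi_{jk}|^\delta\le C.\tag{5.5}$$
For $\zeta>0$, the events $\{\xi_{jk}>(1+\zeta)x,\ \sum_{k'\ne k}|\xi_{jk'}|\le\zeta x\}$ are disjoint, and each implies $Z_j>x$. Hence $P(Z_j>x)\ge\{1-o(1)\}m_jx^{-\gamma}$.

It follows that $x_j(s)\to\infty$ as $s\to0$. Moreover, for all $s$ below a sufficiently small $s_0$, we have $m_jx_j(s)^{-\gamma}\le(1+\eta)s$ and
$$P\{\xi_{jk}>(1-\eta)x_j(s)\}\le\lambda w_{jk}s.\tag{5.6}$$
Here $w_{jk}=m_{jk}/m_j$ and $\lambda=(1+\eta)^2(1-\eta)^{-\gamma}$. We take $\lambda s_0<1/2$.

Let $\mathcal D_j(x)$ be the event that $Z_j>x$ and $\sup_k\xi_{jk}\le(1-\eta)Z_j$. On this event, either two of the $|\xi_{jk}|$ exceed $x^{2/3}$, or the sum $T$ of those $|\xi_{jk}|$ not exceeding $x^{2/3}$ is greater than $\eta x$. By (5.5), the first possibility has probability $O(x^{-4\gamma/3})$. For $x\ge1$, the inequality $e^y\le1+2y^\delta$ on $[0,1]$ and (5.5) give $E\exp(T/x^{2/3})\le C$. The second possibility thus has probability $O\{\exp(-\eta x^{1/3})\}$.

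Consequently the nondecreasing process $D(s)=\sum_jI[\mathcal D_j\{x_j(s)\}]$ has mean at most $C_\eta ns^{4/3}$ for $s\le s_0$. Markov's inequality at the points $2^{-h}s_0$, $h\ge0$, yields
$$P\{D(s)>\eta ns\text{ for some }s\le s_0\}\le C_\eta' s_0^{1/3}.\tag{5.7}$$

*Step 2: small thresholds.* Let $H$ be the distribution function of $\varepsilon_k$. Put $V_{jk}=1-H(\varepsilon_k)$ if the coefficient of $\varepsilon_k$ in $Z_j$ is positive, and $V_{jk}=H(\varepsilon_k)$ otherwise. By (5.6), for $s_l\le s_0$,
$$N_l\le\widetilde N_l+D(s_l),\qquad\text{where }\widetilde N_l=\sum_{j,k}I(V_{jk}\le\lambda w_{jk}s_l).$$
Let $\widetilde R$ be the largest $l\le\nu$ with $s_l\le s_0$ and $\widetilde N_l\ge(1-\eta)l$, or zero if there is none. Outside the event in (5.7), rejection at a threshold $s_l\le s_0$ implies $\widetilde R\ge1$. Furthermore,
$$(1-\eta)I(\widetilde R\ge1)\le\sum_{j,k}I(V_{jk}\le\lambda w_{jk}\alpha\widetilde R/n)/\widetilde R.$$

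Hold all disturbances except $\varepsilon_k$ fixed. The $(j,k)$th term vanishes unless $V_{jk}<1/2$. On that range the indicators involving the opposite tail of $\varepsilon_k$ are zero, so $\widetilde R$ is nonincreasing in $V_{jk}$. By Lemma 5.1, the term has expectation at most $\lambda w_{jk}\alpha/n$. Since $\sum_kw_{jk}=1$, we get $P(\widetilde R\ge1)\le\lambda\alpha/(1-\eta)$.

*Step 3: the remaining thresholds.* Let $X_i'$ retain the terms of (3.8) with $|\theta_{ik}|>\zeta$. For $\delta<\delta'<\min(\gamma,1)$ we have $E|X_i-X_i'|^{\delta'}\le C\zeta^{\delta'-\delta}$. By (3.9), each $X_i'$ involves at most $\zeta^{-\gamma}$ disturbances, and is independent of all but $o(\nu)$ of the other $X'_{i'}$. For fixed $\zeta$, the proportion of the $X_i'$ that lie in prescribed sets therefore has variance $o(1)$.

By (3.9) again, each row contains a weight of absolute value at least $B_0^{-1/(\gamma-\delta)}$, so the $F_i$ are uniformly equicontinuous. Letting $\zeta\to0$, we deduce that $N(t)/\nu\to t$ in probability for each $t$. By monotonicity the convergence is uniform in $t$. As $\alpha<1$, rejection at a threshold $s_l>s_0$ has probability $o(1)$.

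Altogether, $\limsup S_\nu(\alpha)\le\lambda\alpha/(1-\eta)+C_\eta's_0^{1/3}$. Let $s_0\to0$ and then $\eta\to0$.

5.4. *Proof of Theorem 3.4.* Write $\phi$ and $\Psi$ for the standard Normal density and upper tail probability. For $y,h\ge0$,
$$\phi(y)\le(1+y)\Psi(y),\qquad\Psi(y+h)\le e^{-yh}\Psi(y).\tag{5.8}$$
We use Anderson's (1955) theorem: if $W$ is a centered Gaussian vector, $A$ is a symmetric convex set and $v$ is a fixed vector, then $P(W+zv\in A)$ is even in $z$ and nonincreasing in $|z|$.

We first need a maximal inequality that is free of the dimension. Statistics with symmetric convex sublevel sets were also used by Wei (2026).

LEMMA 5.2. *Let $W$ be a centered Gaussian vector with variances at most 1. Let $w_h\ge0$, and put $M=\sup_{x\ge0}\sum_hw_hI(W_h\ge x)/\Psi(x)$. Then $EM^{1/2}\le9(\sum_hw_h)^{1/2}$.*

PROOF. Assume $\sum_hw_h=1$. For $b\ge0$ and standard Normal $Z$, put
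$$k_b(z)=\frac{(|z|-b)_+}{E(|Z|-b)_+},\qquad M_b=\sum_hw_hk_b(W_h),\qquad M^*=\sup_{b\ge0}M_b.$$
If $x\ge1$ and $b=x-x^{-1}$, then (5.8) gives $\Psi(b)\le e^2\Psi(x)$, and so
$$E(|Z|-b)_+=2\int_b^\infty\Psi\le2(e^2+1)\Psi(x)/x.$$
Also $I(z\ge x)\le x(|z|-b)_+$. Hence $I(z\ge x)/\Psi(x)\le17k_b(z)$. As $1/\Psi(1)<17$, we have $M\le17\max(1,M^*)$. It suffices to show that $P(M^*>\lambda)\le1/\lambda$ for all $\lambda>0$, for then $E\max(1,M^*)^{1/2}\le2$.

The set $\{M^*\le\lambda\}$ is symmetric and convex. By Anderson's theorem, adding independent Gaussian noise to $W$ cannot increase its probability. We may therefore assume that all variances equal 1.

Take $b_1<b_2<\cdots$, and let $A_l=\{M_{b_1}\le\lambda,\ldots,M_{b_l}\le\lambda\}$, with $A_0$ the whole space. By Anderson's theorem, $P(A_l\mid W_h=z)$ is nonincreasing in $|z|$. The function $k_{b_{l+1}}-k_{b_l}$ has mean zero, and changes sign once, from negative to positive, as $|z|$ increases. Hence $E(M_{b_{l+1}};A_l)\le E(M_{b_l};A_l)$, and so
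$$E(M_{b_l};A_{l-1})\ge\lambda P(A_{l-1}\setminus A_l)+E(M_{b_{l+1}};A_l).$$
Summing gives $\lambda\{1-P(A_l)\}\le EM_{b_1}=1$. Refine the grid and use continuity in $b$. $\square$

*Step 1: a smoothed test.* Let $Z_j=\pm X_i$ as in Section 5.3, so that $U_j=\Psi(Z_j)$. Let $r_{jh}=\operatorname{corr}(Z_j,Z_h)$ and $\bar r_j=n^{-1}\sum_hr_{jh}^-$. Then $n^{-1}\sum_j\bar r_j=\bar\rho/d$.

Put $t_k=\alpha k/n$ for $k\le\nu$. Take $\eta\in(0,1/2]$ with $(1+\eta)\alpha/d\le1/2$. Let $\psi(v)$ equal 1 on $[0,1]$, $\{1-(v-1)/\eta\}^2$ on $[1,1+\eta]$, and zero beyond, so that $|\psi'|\le2\psi^{1/2}/\eta$. Let $\chi$ be zero below $1-\eta$, one above 1, and linear in between. Define
$$\widetilde N_l=\sum_h\psi(U_h/t_l),\qquad\chi_k=\chi\Big(\max_{k\le l\le\nu}\widetilde N_l/l\Big),\qquad\chi_{\nu+1}=0.$$
Rejection by Simes's test implies $\chi_1=1$. The $\chi_k$ are nonincreasing in $k$, and $\chi_k>\chi_{k+1}$ implies $\widetilde N_k/k>1-\eta$. Therefore
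$$(1-\eta)S_\nu(\alpha)\le\sum_{k=1}^\nu k^{-1}E\{\widetilde N_k(\chi_k-\chi_{k+1})\}.$$

Let $H_{jk}(x)=E(\chi_k\mid Z_j=x)$. Expand $\widetilde N_k$ as a sum over $j$, and condition the $j$th term on $U_j=vt_k$. Writing $x_k=\Psi^{-1}(vt_k)$ and rearranging the sum over $k$, we obtain
$$(1-\eta)S_\nu(\alpha)\le\frac\alpha n\sum_j\int_0^{1+\eta}\psi(v)\Big[H_{j1}(x_1)+\sum_{k=2}^\nu\{H_{jk}(x_k)-H_{jk}(x_{k-1})\}\Big]dv.\tag{5.9}$$
Here $x_1>\cdots>x_\nu\ge0$. If all correlations were nonnegative, each $H_{jk}$ would be nondecreasing and the inner sum would be nonpositive. In general we bound the rate at which $H_{jk}$ can decrease.

*Step 2: the effect of negative correlations.* Fix $j$. Given $Z_j=x$, write $Z_h=r_{jh}x+W_h$, where the law of the centered Gaussian vector $W$ does not depend on $x$. Let $M$ be as in Lemma 5.2, with $w_h=r_{jh}^-$. For fixed $W$, $\chi_k$ is a Lipschitz function of $x$. We claim that, with $C$ an absolute constant,
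$$-\frac{\partial\chi_k}{\partial x}\le C\eta^{-2}(M/n)^{1/2}\quad\text{for almost all }x\ge\Psi^{-1}\{(1+\eta)t_k\}.\tag{5.10}$$

At almost every $x$ where the derivative is nonzero, it equals $(\eta l)^{-1}\partial\widetilde N_l/\partial x$ for some $l\ge k$ with $\widetilde N_l<l$. Put $y=\Psi^{-1}\{(1+\eta)t_l\}$. Then $0\le y\le x$ and $l\ge n\Psi(y)/2$. We have
$$\frac{\partial\widetilde N_l}{\partial x}=\sum_hr_{jh}\,|\psi'(U_h/t_l)|\,\frac{\phi(Z_h)}{t_l}.$$
Only terms with $Z_h\ge y$ contribute, and for these $\phi(Z_h)\le2(1+y)t_l$ by (5.8). Discard the terms with $r_{jh}\ge0$. The bound on $\psi'$, the Cauchy–Schwarz inequality and $\widetilde N_l<l$ then give
$$-\frac{\partial\chi_k}{\partial x}\le\frac{4(1+y)}{\eta^2l}\sum_hw_h\psi(U_h/t_l)^{1/2}\le\frac4{\eta^2}\Big\{\frac1l\sum_h(1+y)^2w_h^2I(Z_h\ge y)\Big\}^{1/2}.\tag{5.11}$$

Consider $h$ with $w_h>0$, and let $q=\lfloor w_hy^2\rfloor$. Since $w_h\le1$,
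$$(1+y)^2w_h^2\le2w_h(1+w_hy^2)\le2(q+2)w_h.$$
Moreover, $Z_h\ge y$ implies $W_h\ge y+w_hx\ge y+q/y$, where $q/y$ is read as zero if $q=0$. Grouping the terms according to $q$, and using (5.8),
$$\sum_h(1+y)^2w_h^2I(Z_h\ge y)\le2M\sum_{q}(q+2)\Psi(y+q/y)\le2M\Psi(y)\sum_{q\ge0}(q+2)e^{-q}.$$
Together with (5.11) and $l\ge n\Psi(y)/2$, this proves (5.10).

*Step 3: conclusion.* Integrate (5.10) over $[x_k,x_{k-1}]$, take expectations and apply Lemma 5.2. This gives
$$H_{jk}(x_k)-H_{jk}(x_{k-1})\le C\eta^{-2}\bar r_j^{1/2}(x_{k-1}-x_k).$$
The bracket in (5.9) is thus at most $1+C\eta^{-2}\bar r_j^{1/2}x_1$, and $x_1^2\le2\log\{n/(\alpha v)\}$. Integrating over $v$, and applying Jensen's inequality to the average over $j$, we find that
$$(1-\eta)S_\nu(\alpha)\le\alpha(1+\eta)+C_\alpha\eta^{-2}\kappa^{1/2},\qquad\text{where }\kappa=\bar\rho\log(2\nu).$$
If $\kappa=0$, let $\eta\to0$. If $\kappa^{1/6}$ is an admissible value of $\eta$, use it. Otherwise $\kappa$ is bounded below in terms of $\alpha$, and (3.10) holds trivially for large enough $C_\alpha$.

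5.5. *Proof of Theorem 3.5.* We use a common factor of the critical strength identified by Mittal and Ylvisaker (1975), acting with opposite signs on two groups of tests. Let $W$, $\varepsilon_h$ and $\varepsilon_h'$ be independent standard Normal variables, and put $a=\theta(2\log m)^{-1/2}$ with $\theta>0$.

The first group consists of the $m$ variables $aW+(1-a^2)^{1/2}\varepsilon_h$, each repeated $m$ times. The second consists of the $m^2$ variables $-aW+(1-a^2)^{1/2}\varepsilon_h'$. Then $\nu=2m^2$, $\bar\rho=a^2/2$ and $\bar\rho\log\nu\to\theta^2/2$.

If $x\to\infty$ and $ax\to c$, then
$$\Psi\{(x\mp aW)(1-a^2)^{-1/2}\}/\Psi(x)\to\exp(\pm cW-c^2/2).$$
The thresholds $t=s/m$ and $t=s/m^2$ correspond to $c=\theta$ and $c=\sqrt2\,\theta$. Put
$$A=e^{\theta W-\theta^2/2},\qquad B=e^{-\theta W-\theta^2/2},\qquad B'=e^{-\sqrt2\theta W-\theta^2}.$$
Conditionally on $W$, and jointly in the sense of finite-dimensional distributions,
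$$m^{-1}N(s/m)\to\Pi(As)+Bs,\qquad N(s/m^2)\to\Pi'(B's).$$
Here $\Pi$ and $\Pi'$ are independent unit-rate Poisson processes, arising from the first and second groups respectively.

Simes's test rejects if $N(t)\ge\nu t/\alpha$ for some $t>0$. On both scales this boundary becomes $s/\beta$, where $\beta=\alpha/2$. By the ballot theorem [Takács (1967)], for $\lambda,c>0$,
$$P\{\Pi(\lambda s)\le cs\text{ for all }s>0\}=(1-\lambda/c)_+.\tag{5.12}$$
A strict crossing of the boundary is visible at a rational $s$. Hence
$$\limsup\{1-S_\nu(\alpha)\}\le E\Big\{\Big(1-\frac{\beta A}{1-\beta B}\Big)_+(1-\beta B')_+\,;\ \beta B<1\Big\}.\tag{5.13}$$

Now let $\theta\to0$. The region $|W|>\theta^{-1/2}$ contributes $o(\theta^2)$ to this expectation, and to those of $A$, $B$ and $B'$. On its complement, for small $\theta$, the integrand equals
$$1-\beta A-\beta B'+\beta^2(B'-B)\frac A{1-\beta B}.$$
On the same set, up to terms of order $\theta^2(1+W^2)$,
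$$B'-B=-(\sqrt2-1)\theta W,\qquad\frac A{1-\beta B}=\frac1{1-\beta}+\frac{1-2\beta}{(1-\beta)^2}\,\theta W.$$
Since $A$, $B$ and $B'$ all have mean 1, the right-hand side of (5.13) equals
$$1-\alpha-(\sqrt2-1)\frac{\alpha^2(1-\alpha)}{(2-\alpha)^2}\,\theta^2+o(\theta^2).$$
This is less than $1-\alpha$ for all small $\theta$, which proves the theorem with $\kappa=\theta^2/2$.
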